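\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathbb{R}}
\newcommand{\cC}{\mathbb{C}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\ffi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[A short proof of the subordination principle]{A short proof of the subordination principle for generalized time-fractional evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


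\begin{abstract}
We give an elementary proof of the subordination principle of Bender, Bormann and Butko for the equation
$$u(t)=u_0+\int_0^tk(t,s)Lu(s)\,ds,$$
where $L$ generates an arbitrary strongly continuous semigroup on a Banach space and the memory kernel $k$ need be neither nonnegative nor of convolution type. If $L$ is bounded, averaging the exponential series over the random time gives, term by term, the Picard series of the equation. The general case follows by dominated convergence, with $L$ approximated by the difference quotients that define it. No functional calculus, resolvents or Laplace inversion are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Models of \emph{anomalous diffusion} often lead to evolution equations with memory (see, e.g.,~\cite{MK}). The best known of them is the time-fractional heat equation
\begin{align}\label{eq:heat}
u(t,x)=u_0(x)+\int_0^t\frac{(t-s)^{\beta-1}}{\Gamma(\beta)}\,\frac12\Delta u(s,x)\,ds,\qquad\beta\in(0,1].
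\end{align}
To solve it, one evaluates the solution of the ordinary heat equation at a suitable random time and takes the expectation. Statements of this kind are called \emph{subordination principles}. For memory kernels of convolution type they have a long history: see \cite{Pruss,Baz} for the analytic theory, \cite{BM,Toaldo,Chen} for the connection with \emph{inverse subordinators}, and \cite{BT,KL} for recent accounts. In that setting one can use the Laplace transform in the time variable, or the properties of an underlying subordinator.

Other models, such as \emph{generalized grey Brownian motion}~\cite{MP} and further \emph{randomly scaled Gaussian processes}~\cite{BuMl}, are governed by equations whose kernels are not of convolution type. A common framework is the equation
\begin{align}\label{eq:EvEq}
u(t)=u_0+\int_0^tk(t,s)Lu(s)\,ds,\qquad t>0.
\end{align}
Bender and Butko~\cite{BB} studied it for generators $L$ of L\'evy processes. They described the random time $A(t)$ through the functions $c_n$ obtained by applying the integral operator with kernel $k$ to the constant $1$, $n$ times in succession. Bender, Bormann and Butko~\cite[Theorem~2.1]{BBB} then proved that $u(t)=\E[T_{A(t)}u_0]$ solves~\eqref{eq:EvEq} whenever $L$ generates a strongly continuous semigroup $(T_t)_{t\geq0}$ and $u_0\in\Dom(L)$. They transfer a scalar Volterra equation to operators by the Hille-Phillips functional calculus. We know of no other proof in this generality.

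In this note, we prove their theorem under the same assumptions by a direct argument. The moments of the random time are $\E[A(t)^n]=n!\,c_n(t)$. Hence, for a bounded operator $B$,
$$
\E\big[e^{A(t)B}u_0\big]=\sum_{n=0}^\infty c_n(t)B^nu_0,
$$
and the right hand side is the Picard series of~\eqref{eq:EvEq} with $B$ in place of $L$. It remains to take $B=(T_h-\Id)/h$ and to let $h\searrow0$.

The ingredients are classical. The approximation of a semigroup by the exponentials of its difference quotients is Hille's first exponential formula~\cite{Hille}, and its proof by the Poisson distribution can be found in Chung~\cite{Chung}. Solving an equation first for bounded approximations of $L$ is the method of the Hille-Yosida theorem. For Volterra equations of convolution type, cf.~\cite{CN}. Chorfi, G\"olgeleyen and Yamamoto~\cite{CGY} recently used this method for the Caputo derivative and contraction semigroups on Hilbert spaces, passing to the limit by energy estimates and weak compactness. Our contribution is to observe that the moment identity makes the method work for the kernels of~\cite{BBB}, with dominated convergence as the only limit argument.

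Section~\ref{sec:main} contains the assumptions and the theorem. In Section~\ref{sec:remarks}, we give examples and compare the two proofs. The complete proof, including the facts about $c_n$ which~\cite{BBB} takes from~\cite{BB}, is given in Section~\ref{sec:proofs}.

\section{Main result}\label{sec:main}

The following three assumptions are those of~\cite{BBB}.

\begin{assumption}\label{ass:L}
The operator $(L,\Dom(L))$ generates a strongly continuous semigroup $(T_t)_{t\geq0}$ on a Banach space $(X,\|\cdot\|)$.
\end{assumption}

In terms of the bounded operators
$$
L_h:=\frac{T_h-\Id}{h},\qquad h>0,
$$
this means that $L\ffi=\lim_{h\searrow0}L_h\ffi$, and that $\Dom(L)$ consists of those $\ffi\in X$ for which the limit exists. We use only two facts about such semigroups (see~\cite[Section~1.2]{Pazy}): the orbits $a\mapsto T_a\ffi$ are continuous, and there are $M\geq1$ and $\omega\geq0$, fixed from now on, with
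\begin{align}\label{eq:growth}
\|T_a\|\leq Me^{\omega a},\qquad a\geq0.
\end{align}

\begin{assumption}\label{ass:k}
The kernel $k:(0,\infty)^2\to\cR$ is Borel measurable, and there are $\alpha^*\in[0,1)$ and $\eps>0$ such that
$$
K_\tau:=\sup_{0<t\leq\tau}t^{\alpha^*-\frac1{1+\eps}}\|k(t,\cdot)\|_{L^{1+\eps}((0,t))}<\infty\qquad\text{for all }\tau>0.
$$
\end{assumption}

For $t\geq0$ and $\lambda\in\cC$, put
\begin{align}\label{eq:cn}
c_0(t):=1,\qquad c_{n+1}(t):=\int_0^tk(t,s)c_n(s)\,ds,\qquad
\Phi(t,\lambda):=\sum_{n=0}^\infty c_n(t)\lambda^n,
\end{align}
where the integral is zero for $t=0$. The integrals and the series converge by Lemma~\ref{lem:moments}~(i) below.

\begin{assumption}\label{ass:Phi}
For every $t\geq0$, the function $\Phi(t,-\cdot)$ is completely monotone on $(0,\infty)$; that is, there is a random variable $A(t)\geq0$, with law $\mathcal{P}_{A(t)}$, such that
\begin{align}\label{eq:A(t)}
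\E\big[e^{-\lambda A(t)}\big]=\Phi(t,-\lambda),\qquad\Re\lambda\geq0.
\end{align}
\end{assumption}

We say that $u:[0,\infty)\to\Dom(L)$ \emph{solves}~\eqref{eq:EvEq} if, for every $t>0$, the integral in~\eqref{eq:EvEq} exists in the sense of Bochner and the equality holds. The kernel is called \emph{homogeneous of degree} $\theta-1$ if $k(t,ts)=t^{\theta-1}k(1,s)$ for all $t>0$ and $s\in(0,1)$.

\begin{theorem}[Bender, Bormann, Butko~\cite{BBB}]\label{thm:main}
Under Assumptions~\ref{ass:L}--\ref{ass:Phi}, the following statements hold.

\noindent (i) For every $t\geq0$, the Bochner integral
\begin{align}\label{eq:Phi(t,L)}
\Phi(t,L)\ffi:=\int_0^\infty T_a\ffi\,\mathcal{P}_{A(t)}(da)=\E\big[T_{A(t)}\ffi\big]
\end{align}
exists for all $\ffi\in X$ and defines a bounded linear operator on $X$.

\noindent (ii) If $u_0\in\Dom(L)$, then $u(t):=\Phi(t,L)u_0$ solves~\eqref{eq:EvEq}, and $u(t)\to u_0$ as $t\searrow0$.

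\noindent (iii) If $k$ is homogeneous of degree $\theta-1$ with $\theta>0$, then $A(t):=At^\theta$ is an admissible choice in~\eqref{eq:Phi(t,L)}. Here $A\geq0$ is any random variable with $\E[e^{-\lambda A}]=\Phi(1,-\lambda)$ for $\Re\lambda\geq0$.
\end{theorem}

\begin{remark}
The proof also gives a formula for the solution operator in which the random time does not appear. By~\eqref{eq:series} and~\eqref{eq:limit} below,
\begin{align}\label{eq:formula}
\Phi(t,L)\ffi=\lim_{h\searrow0}\sum_{n=0}^\infty c_n(t)\left(\frac{T_h-\Id}{h}\right)^n\ffi,\qquad t\geq0,\quad\ffi\in X.
\end{align}
\end{remark}

\section{Examples and further remarks}\label{sec:remarks}

\begin{example}
The kernel of equation~\eqref{eq:heat} is homogeneous of degree $\beta-1$. It satisfies Assumption~\ref{ass:k} with $\alpha^*=1-\beta$ and any $\eps>0$ such that $(1+\eps)(1-\beta)<1$. Here $c_n(t)=t^{n\beta}/\Gamma(1+n\beta)$, so $\Phi(t,\lambda)=E_\beta(\lambda t^\beta)$ with the Mittag-Leffler function $E_\beta$. Assumption~\ref{ass:Phi} holds since $E_\beta(-\cdot)$ is completely monotone~\cite{Pollard}. Formula~\eqref{eq:formula} becomes $u(t)=\lim_{h\searrow0}E_\beta(t^\beta L_h)u_0$, which for $\beta=1$ is Hille's formula.
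\end{example}

\begin{example}
Let $X$ be a closed subspace of the bounded Borel functions on the state space of a Markov process $(\xi_t)_{t\geq0}$, with the supremum norm. Suppose that $T_a\ffi(x)=\E^x[\ffi(\xi_a)\exp(\int_0^aV(\xi_s)ds)]$ for a potential $V$ bounded from above, and take $A(t)$ independent of $\xi$. Point evaluations commute with the integral in~\eqref{eq:Phi(t,L)}, so one recovers the Feynman-Kac formula of~\cite[Corollary~2.1]{BBB},
$$
u(t,x)=\E^x\left[u_0(\xi_{A(t)})\exp\left(\int_0^{A(t)}V(\xi_s)\,ds\right)\right].
$$
\end{example}

\begin{remark}
The proof in~\cite{BBB} also uses a bounded approximation of $L$, that of Yosida, but it keeps the original semigroup inside the integral~\eqref{eq:Phi(t,L)}. Each term of a regularized scalar Volterra equation must then be identified as a Laplace transform. For this, one splits $k$ into its positive and negative parts, shows by a Laplace inversion formula that $s\mapsto\mathcal{P}_{A(s)}$ is measurable, and constructs the measures $\int_0^tk(t,s)\mathcal{P}_{A(s)}(\cdot)\,ds$. The Hille-Phillips calculus of a rescaled semigroup turns the scalar identity into an operator identity, from which the resolvents are finally removed. In addition, Raikov's theorem is used for the exponential moments, and L\'evy's continuity theorem for the initial condition.

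Below, the semigroup is approximated together with its generator. The approximate equation is then just the recursion~\eqref{eq:cn}, the sign of $k$ plays no role, and measurability in time is inherited from the functions $c_n$. The exponential moments come from monotone convergence, and the initial condition is read off from the equation itself.
\end{remark}

\section{Proofs}\label{sec:proofs}

The first lemma concerns only the kernel, and the second only the semigroup. The convergence of the series for $\Phi$ was first shown in~\cite{BB}, and Lemma~\ref{lem:Hille} is Hille's formula~\cite{Hille,Chung}. We include their proofs to keep the argument self-contained.

\begin{lemma}\label{lem:moments}
(i) Under Assumption~\ref{ass:k}, the $c_n$ are well-defined Borel functions, and
$$
C_\tau(r):=\sum_{n=0}^\infty r^n\sup_{0\leq t\leq\tau}|c_n(t)|<\infty,\qquad\tau>0,\quad r\geq0.
$$
(ii) If Assumption~\ref{ass:Phi} holds as well, then, for $0\leq t\leq\tau$, $n\in\Nat_0$ and $r\geq0$,
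$$
\E\big[A(t)^n\big]=n!\,c_n(t),\qquad\E\big[e^{rA(t)}\big]\leq C_\tau(r).
$$
\end{lemma}

\begin{proof}
(i) Put $\delta:=1-\alpha^*>0$ and $q:=1+1/\eps$. By H\"older's inequality,
\begin{align}\label{eq:Holder}
\int_0^t|k(t,s)|\,s^{n\delta}\,ds\leq\kappa_nt^{(n+1)\delta},\qquad 0<t\leq\tau,\quad\text{where }\kappa_n:=\frac{K_\tau}{(1+n\delta q)^{1/q}}.
\end{align}
By induction and Fubini's theorem, $c_n$ is well defined and Borel measurable, and $|c_n(t)|\leq\kappa_0\cdots\kappa_{n-1}t^{n\delta}$ on $[0,\tau]$. Since $\kappa_n\to0$, the series $C_\tau(r)$ converges.

(ii) Differentiating~\eqref{eq:A(t)} $n$ times at $\lambda>0$ gives $\E[A(t)^ne^{-\lambda A(t)}]=\Phi^{(n)}(t,-\lambda)$, where the derivative refers to the second variable. As $\lambda\searrow0$, monotone convergence yields $\E[A(t)^n]=\Phi^{(n)}(t,0)=n!\,c_n(t)$. For the second claim, multiply by $r^n/n!$ and sum over $n$.
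\end{proof}

\begin{lemma}\label{lem:Hille}
Let Assumption~\ref{ass:L} hold and put $\omega':=e^\omega-1$. For $a\geq0$ and $\ffi\in X$,
$$
\|e^{aL_h}\|\leq Me^{\omega'a}\quad(0<h\leq1),\qquad\lim_{h\searrow0}e^{aL_h}\ffi=T_a\ffi.
$$
\end{lemma}

\begin{proof}
Let $Y_h$ be $h$ times a Poisson random variable with mean $a/h$. Then
$$
e^{aL_h}\ffi=e^{-a/h}\sum_{j=0}^\infty\frac{(a/h)^j}{j!}T_{jh}\ffi=\E\big[T_{Y_h}\ffi\big].
$$
For $\rho\geq0$ and $h\leq1$, convexity gives $\E[e^{\rho Y_h}]=e^{a(e^{\rho h}-1)/h}\leq e^{a(e^\rho-1)}$. By~\eqref{eq:growth}, the choice $\rho=\omega$ proves the norm bound. The choice $\rho=2\omega$ shows that the random variables $\|T_{Y_h}\ffi-T_a\ffi\|$ are bounded in $L^2$. They tend to zero in probability, because $Y_h$ has mean $a$ and variance $ah$ and the orbit of $\ffi$ is continuous. Hence they tend to zero in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
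(i) The integrand in~\eqref{eq:Phi(t,L)} is continuous. By~\eqref{eq:growth} and Lemma~\ref{lem:moments},
\begin{align}\label{eq:bound}
\E\big[\|T_{A(t)}\ffi\|\big]\leq MC_\tau(\omega)\|\ffi\|,\qquad0\leq t\leq\tau.
\end{align}
So the integral exists and $\Phi(t,L)$ is bounded.

\medskip

\noindent (ii) \emph{Bounded generators.} Let $B$ be a bounded operator on $X$. Since $\E[e^{\|B\|A(t)}]$ is finite, the exponential series can be integrated term by term, and Lemma~\ref{lem:moments}~(ii) gives
\begin{align}\label{eq:series}
\Phi(t,B)\ffi=\E\big[e^{A(t)B}\ffi\big]=\sum_{n=0}^\infty c_n(t)B^n\ffi,\qquad\ffi\in X.
\end{align}
By Lemma~\ref{lem:moments}~(i), this series converges uniformly on bounded time intervals, and its sum is strongly measurable in $t$. Moreover, $k(t,\cdot)$ is integrable on $(0,t)$ by~\eqref{eq:Holder} with $n=0$. So we can again integrate term by term, and the recursion~\eqref{eq:cn} yields
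\begin{align}\label{eq:bounded}
\Phi(t,B)u_0-u_0=\sum_{n=0}^\infty c_{n+1}(t)B^{n+1}u_0=\int_0^tk(t,s)\Phi(s,B)Bu_0\,ds.
\end{align}

\emph{Passage to the limit.} Fix $t>0$, let $h\to0$ along any sequence in $(0,1]$, and suppose that $\ffi_h\to\ffi$ in $X$. By Lemma~\ref{lem:Hille}, the vectors $e^{aL_h}\ffi_h$ converge to $T_a\ffi$ and have norm at most $Me^{\omega'a}\sup_h\|\ffi_h\|$. By Lemma~\ref{lem:moments}~(ii) and dominated convergence, for every $s\in[0,t]$,
\begin{align}\label{eq:limit}
\Phi(s,L_h)\ffi_h\to\Phi(s,L)\ffi,\qquad\|\Phi(s,L_h)\ffi_h\|\leq MC_t(\omega')\sup\nolimits_h\|\ffi_h\|.
\end{align}
Take $B=L_h$ in~\eqref{eq:bounded}. Apply~\eqref{eq:limit} with $\ffi_h=u_0$ on the left, and with $\ffi_h=L_hu_0\to Lu_0$ on the right. The integrands on the right converge pointwise and are dominated by a constant multiple of $|k(t,\cdot)|$. Hence their limit is Bochner integrable, and
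\begin{align}\label{eq:final}
u(t)-u_0=\int_0^tk(t,s)\Phi(s,L)Lu_0\,ds.
\end{align}

\emph{Conclusion.} The bounded operator $L_h$ commutes with every $T_a$, and therefore with $\Phi(s,L)$. Thus $L_hu(s)=\Phi(s,L)L_hu_0\to\Phi(s,L)Lu_0$ as $h\searrow0$. By the definition of the generator, $u(s)\in\Dom(L)$ and $Lu(s)=\Phi(s,L)Lu_0$, so~\eqref{eq:final} is equation~\eqref{eq:EvEq}. Finally, inserting~\eqref{eq:bound} and~\eqref{eq:Holder} into~\eqref{eq:final} gives
$$
\|u(t)-u_0\|\leq MC_1(\omega)K_1\|Lu_0\|\,t^{1-\alpha^*},\qquad0<t\leq1,
$$
which tends to zero as $t\searrow0$.

\medskip

\noindent (iii) We use the scaling argument of~\cite{BB,BBB}. If $c_n(t)=c_n(1)t^{n\theta}$ for all $t>0$, as is the case for $n=0$, then
$$
c_{n+1}(t)=t\int_0^1k(t,ts)c_n(ts)\,ds=t^{(n+1)\theta}\int_0^1k(1,s)c_n(s)\,ds=c_{n+1}(1)t^{(n+1)\theta}.
$$
By induction, $\Phi(t,-\lambda)=\Phi(1,-\lambda t^\theta)=\E[e^{-\lambda At^\theta}]$ for $t>0$ and $\Re\lambda\geq0$. For $t=0$, all three terms equal $1$. Hence $At^\theta$ satisfies~\eqref{eq:A(t)}.
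\end{proof}

\end{document}
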